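\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\tors}{\tau^{(2)}_u}
\newcommand{\Nov}[1]{\widehat{\Q #1}{}^{\phi}}
\newcommand{\inv}{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Universal $L^2$-torsion, fibered classes and Euclid's algorithm}
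\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duan proved that a nonzero class $\phi\in H^1(M;\R)$ of an admissible 3-manifold is fibered exactly when the $\phi$-leading term of the universal $L^2$-torsion is trivial, provided that $M$ is not a closed graph manifold without a non-positively curved metric. We give a short proof that makes no use of the Thurston norm, sutured manifolds or Agol's fibering criterion. Its main step is Euclid's algorithm in a ring of formal series. The method also removes the restriction on graph manifolds, and it confirms Duan's conjecture on homomorphisms between free groups.
\end{abstract}
\maketitle

\section{Introduction}

A nonzero class $\phi\in H^1(M;\R)$ of a compact orientable 3-manifold $M$ is \emph{fibered} if it is represented by a closed 1-form that has no zeros and whose restriction to $\partial M$ has no zeros. For an integral class, this says that $\phi$ comes from a fibration over the circle. Stallings \cite{St62} characterized the integral fibered classes in terms of $\pi_1(M)$. Thurston \cite{Th86} described the set of all fibered classes by means of his norm, and Bieri, Neumann and Strebel \cite{BNS87} recovered that set from the fundamental group. We consider the following manifolds.

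\begin{definition}[Admissible 3-manifold]
We call a compact connected orientable 3-manifold \emph{admissible} when it is irreducible, has infinite fundamental group, and has no boundary components other than tori.
\end{definition}

Friedl and L\"uck \cite{FL17} attach to such a manifold its universal $L^2$-torsion $\tors(M)$, an element of the weak Whitehead group $\Wh^w(\pi_1(M))$. Duan \cite{Du25} introduced an endomorphism $L_\phi$ of this group, which sends an element of the group ring to the part of it on which $\phi$ is smallest. He proved the following theorem, where NPC stands for non-positively curved.

\begin{theorem}[{\cite[Theorem 1.2]{Du25}}]\label{thm:main}
Let $M$ be an admissible 3-manifold, other than a closed graph manifold with no NPC metric, and let $0\ne\phi\in H^1(M;\R)$. Then $\phi$ is fibered if and only if $L_\phi\tors(M)=1$ in $\Wh^w(\pi_1(M))$.
\end{theorem}

We give a new proof, which occupies Sections \ref{sec:prelim}--\ref{sec:fibered}. It reduces the theorem to a statement about a single matrix. Write $\D_G$ for Linnell's skew field of a group $G$, $\det$ for the Dieudonn\'e determinant, and $\Nov G$ for the Novikov ring, which is $\Q G$ when $\phi=0$.

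\begin{theorem}\label{thm:matrix}
Let $G$ be a finitely generated residually torsion-free nilpotent group, and let $\phi\colon G\to\R$ be a homomorphism, possibly zero. Let $A$ be a square matrix over $\Q G$ that is invertible over $\D_G$. If $L_\phi(\det A)=1$ in $\Wh(\D_G)$, then $A$ is invertible over $\Nov G$.
\end{theorem}

The homomorphisms used to prove Theorem \ref{thm:matrix} also settle the case left open in \cite{Du25}.

\begin{theorem}\label{thm:all}
The conclusion of Theorem \ref{thm:main} holds for every admissible 3-manifold.
\end{theorem}

\subsection{Motivations}

\subsubsection{The earlier proof}
In \cite{Du25}, the ``if'' direction passes through the polytope homomorphism, the theorem of Friedl and L\"uck identifying the polytope of $\tors(M)$ with the dual Thurston norm ball, Thurston's fibered cones, and Agol's criterion for virtual fibering \cite{Ag08}. The ``only if'' direction is deduced from a decomposition formula for taut sutured manifolds, which rests on Herrmann's $L^2$-characterization of tautness \cite{Her23} and on Turaev's algorithm. We use none of these, and we do not reprove the decomposition formula.

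Beyond what is needed to define the invariant, the two proofs share one deep input, the virtual specialness of $\pi_1(M)$. We need only its consequence that $\pi_1(M)$ is virtually residually torsion-free nilpotent. Our other topological input is the fibering criterion of \cite{BNS87}.

\subsubsection{Novikov rings and determinants}
The closest earlier argument is that of Sikorav \cite{Si23}, who showed that twisted Alexander polynomials detect real fibered classes of closed 3-manifolds whose groups are virtually residually torsion-free nilpotent. He too reduces the problem to inverting a matrix over the Novikov ring, and he too uses the skew field of Eizenbud and Lichtman \cite{EL87}, which is our Lemma \ref{lem:EL}; see also \cite{OS24}. His hypothesis concerns finite covers, and he exploits it through the ideal theory of nilpotent group rings. Our hypothesis concerns a determinant, and division with remainder is enough to exploit it.

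That step, Lemma \ref{lem:euclid}, has several antecedents. Kielak \cite{Ki20} characterized invertibility over the Novikov ring of a twisted Laurent polynomial ring by the Newton polytope of the determinant. Degrees of Dieudonn\'e determinants are familiar from higher-order Alexander invariants \cite{Fr07}. The fact that Laurent series over a Euclidean ring again form a Euclidean ring appears in \cite{Sa71}. Finally, Lemmas \ref{lem:small} and \ref{lem:cover} and the rational approximation in Section \ref{sec:onlyif} are special cases of results in \cite[Section 4]{Du25}. We prove them directly.

\subsection{Proof ingredients}
Section \ref{sec:prelim} describes $L_\phi$ as the lowest term of a series. Section \ref{sec:matrix} proves Theorem \ref{thm:matrix}, as follows. We expand $A\inv$ along a central series $\ker\phi=K_0>K_1>\cdots$ with infinite cyclic factors. At level $i$, its coefficients are rational functions of one variable. Euclid's algorithm shows that they are Laurent polynomials. At some deep level the coefficients lie in the group ring, so they do at level $0$ as well. Section \ref{sec:fibered} deduces Theorem \ref{thm:main}. Section \ref{sec:apps}, which is not needed for that theorem, treats graph manifolds, product sutured manifolds and free groups.

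\section{Algebraic preliminaries}\label{sec:prelim}

Modules are left modules, and matrices act on row vectors. The group $G$ is always finitely generated and torsion-free, and satisfies the Atiyah Conjecture. This covers torsion-free fundamental groups of compact 3-manifolds \cite{Li93,KiL24} and finitely generated residually torsion-free nilpotent groups \cite{Sc00}.

\subsection{Linnell's skew field and the universal $L^2$-torsion}
Linnell's skew field $\D_G$ contains $\Q G$ and is generated by it as a skew field. For $K\leqslant G$, the skew subfield generated by $K$ is $\D_K$. We use the following standard facts; see \cite[Lemmas 10.57, 10.59, 10.69]{Lu02} and \cite[Section 3]{OS24}.

\begin{proposition}\label{prop:linnell}
Let $K\triangleleft H\leqslant G$. The sum $\D_K*(H/K):=\sum_{Kg\in H/K}\D_Kg$ is direct and is a subring of $\D_H$. If $H/K$ is finite, it equals $\D_H$. If $H/K$ is polycyclic, it is a Noetherian domain, and $\D_H$ is its field of fractions.
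\end{proposition}

Let $\Wh(\D_G)$ be the quotient of $\D_G^\times$ by its commutator subgroup and by $\pm G$. For torsion-free 3-manifold groups it is canonically isomorphic to $\Wh^w(G)$ \cite{LL18,KiL24}. The map $L_\phi$ on $\Wh^w(G)$ is defined in \cite{Du25} through this isomorphism, so we work in $\Wh(\D_G)$. The Dieudonn\'e determinant $\det\colon \operatorname{GL}_n(\D_G)\to\Wh(\D_G)$ is unchanged when we exchange two rows or add a left multiple of one row to another. On a triangular matrix it is the product of the diagonal entries.

Let $(X,Y)$ be a finite CW-pair with $X$ connected and $\pi_1(X)=G$. Let $\widehat Y$ be the preimage of $Y$ in the universal cover $\widehat X$. If $\D_G\otimes_{\Z G}C_*(\widehat X,\widehat Y)$ is acyclic, its torsion is $\tors(X,Y)\in\Wh(\D_G)$. Acyclicity holds for admissible 3-manifolds \cite{LoL95}. The torsion is a simple-homotopy invariant and is multiplicative in based short exact sequences. A two-term complex $C_k\to C_{k-1}$ with invertible matrix $A$ has torsion $(\det A)^{(-1)^k}$.

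\subsection{Malcev--Neumann series}\label{sec:series}
Let $K\triangleleft G$, where $G/K$ is polycyclic and carries a bi-invariant total order. Let $R$ be a ring with $\Q K\subset R\subset\D_K$ that is invariant under conjugation by $G$. We write $R((G/K))$ for the set of formal sums that have one \emph{term} $cg\in Rg$ for each coset $Kg$, and whose nonzero terms occur at a well-ordered set of cosets. We call $c$ the \emph{coefficient} of the term; it is determined up to a factor in $K$.

The Malcev--Neumann theorem (see \cite[Section 2]{OS24}) says the following. Termwise multiplication makes $R((G/K))$ a ring. The lowest term of a product is the product of the lowest terms. A series whose lowest coefficient is a unit of $R$ is a unit, with inverse given by a geometric series.

In particular $\D_K((G/K))$ is a skew field. It contains $\D_K*(G/K)$, and hence $\D_G$ by Proposition \ref{prop:linnell}. This embedding of $\D_G$ is the only one extending the inclusion of $\Q G$.

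\subsection{The leading term map}\label{sec:leading}
Let $\phi\colon G\to\R$ be a homomorphism with kernel $K$, and order $G/K$ by $\phi$. If $z\in\D_G^\times$ has lowest term $cg$ in $\D_K((G/K))$, put
\[
L_\phi(z)=cg\in\D_G^\times,\qquad \delta_\phi(z)=\phi(g),
\]
and put $\delta_\phi(0)=+\infty$. Then $\delta_\phi$ is a valuation, and $L_\phi(z)=1$ if and only if $\delta_\phi(z-1)>0$. The map $L_\phi$ is multiplicative and fixes $\pm G$, so it descends to $\Wh(\D_G)$. By uniqueness of the embedding, $L_\phi$ and $\delta_\phi$ restrict to the corresponding maps for a subgroup of finite index.

This is the map of \cite{Du25}. Indeed, let $H=G/K_{\rm ab}$ be the maximal free abelian quotient of $G$. Every $z\in\D_G^\times$ is a fraction $uv\inv$ with $u,v\in\D_{K_{\rm ab}}*H$, and
\begin{equation}\label{eq:fraction}
L_\phi(z)=L_\phi(u)L_\phi(v)\inv,
\end{equation}
where $L_\phi(u)$ and $L_\phi(v)$ are the sums of the terms of $u$ and of $v$ at which $\phi$ is least. That is Duan's definition.

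The \emph{Novikov ring} $\Nov G$ consists of the series in $\Q K((G/K))$ that have only finitely many terms below each level of $\phi$. Expanding $v\inv$ as a geometric series shows that every element of $\D_G$ has this finiteness property. Thus
\begin{equation}\label{eq:novikov}
\D_G\cap\Q K((G/K))\subset\Nov G.
\end{equation}

\begin{lemma}\label{lem:small}
Let $W$ be an $n\times n$ matrix over $\D_G$, and suppose there are real numbers $c_1,\dots,c_n$ with $\delta_\phi(W_{jk})>c_j-c_k$ for all $j,k$. Then $I+W$ is invertible and $L_\phi\det(I+W)=1$.
\end{lemma}

\begin{proof}
We have $L_\phi(1+W_{11})=1$. Use this entry to clear the rest of the first column. The remaining block is $I+W'$, where $W'_{jk}=W_{jk}-W_{j1}(1+W_{11})\inv W_{1k}$. These entries satisfy the same inequalities, so the result follows by induction on $n$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $(X',Y')\to(X,Y)$ be a connected finite regular covering. If $L_\phi\tors(X,Y)=1$, then $L_\phi\tors(X',Y')=1$.
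\end{lemma}

\begin{proof}
Let $G'=\pi_1(X')$ and write $\D_G=\bigoplus_j\D_{G'}g_j$ for coset representatives $g_j$. The formula $g_jz=\sum_k\Lambda(z)_{jk}\,g_k$ defines a ring homomorphism $\Lambda$ from $\D_G$ to matrices over $\D_{G'}$. It takes $\pm G$ to monomial matrices with entries in $\pm G'$, so $z\mapsto\det\Lambda(z)$ induces a homomorphism $\Wh(\D_G)\to\Wh(\D_{G'})$. This homomorphism is restriction of scalars, and it takes $\tors(X,Y)$ to $\tors(X',Y')$ \cite{FL17}.

Let $z$ represent $\tors(X,Y)$. By hypothesis so does $zL_\phi(z)\inv$, which has the form $1+w$ with $\delta_\phi(w)>0$. Put $W=\Lambda(w)$. The leading terms of the summands in $g_jw=\sum_kW_{jk}g_k$ lie in different direct summands $\D_{G'}g_k$, so they cannot cancel. Hence
\[
\delta_\phi(W_{jk})+\phi(g_k)\geqslant\delta_\phi(g_jw)>\phi(g_j).
\]
Now apply Lemma \ref{lem:small} to $\tors(X',Y')=\det(I+W)$, with $c_j=\phi(g_j)$.
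\end{proof}

\section{Degree maps and invertibility over the Novikov ring}\label{sec:matrix}

\subsection{A tower of series rings}
Fix $\phi\colon G\to\R$. Let $K_\infty$ be the intersection of the kernels of all homomorphisms from $G$ to torsion-free nilpotent groups. Thus $G$ is residually torsion-free nilpotent exactly when $K_\infty=1$. The isolators of the terms of the lower central series form a central series with finitely generated free abelian factors. Their intersection is $K_\infty$, and the second one lies in $\ker\phi$. Refining this series gives a finite or infinite chain of normal subgroups
\[
\ker\phi=K_0>K_1>K_2>\cdots,\qquad\textstyle\bigcap_iK_i=K_\infty,
\]
in which $K_i/K_{i+1}$ is infinite cyclic and central in $G/K_{i+1}$. Choose $t_i\in K_i$ generating $K_i/K_{i+1}$.

Order $G/K_0$ by $\phi$. Inductively, call an element of $G/K_{i+1}$ positive if its image in $G/K_i$ is positive or if it is a positive power of $t_i$. These orders are bi-invariant, by centrality. Let
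\[
P_i=\D_{K_{i+1}}*(K_i/K_{i+1})=\bigoplus_{s\in\Z}\D_{K_{i+1}}t_i^s.
\]
This is a twisted Laurent polynomial ring in one variable over a skew field, and its field of fractions is $\D_{K_i}$. The inclusions $\Q K_i\subset P_i\subset\D_{K_i}$ give three rings of series,
\[
\cQ_i=\Q K_i((G/K_i))\ \subset\ \cP_i=P_i((G/K_i))\ \subset\ \cE_i=\D_{K_i}((G/K_i)).
\]

The embedding $\D_G\subset\cE_{i+1}$ expands each element of $\D_{K_i}g$ as a Laurent series $\sum_sc_st_i^sg$ with $c_s\in\D_{K_{i+1}}$. Apply it to every term of a series in $\cE_i$. The result has well-ordered support, because the order is lexicographic, and this operation respects sums and products. So we have a tower of skew fields
\[
\D_G\subset\cE_0\subset\cE_1\subset\cdots,
\]
which by uniqueness is compatible with the embeddings of $\D_G$. An element of $P_i$ lies in $\Q K_i$ exactly when its coefficients lie in $\Q K_{i+1}$. Therefore
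\begin{equation}\label{eq:intersection}
\cQ_i=\cP_i\cap\cQ_{i+1}.
\end{equation}

\begin{lemma}[Eizenbud--Lichtman]\label{lem:EL}
If $K_\infty=1$, then $\bigcup_i\cQ_i$ is a skew field. Consequently it contains $\D_G$.
\end{lemma}

\begin{proof}
The lowest term of a nonzero $x\in\cQ_i$ is a rational combination of finitely many elements of $G$. For some $m\geqslant i$ these elements are distinct modulo $K_m$. The lowest term of $x$ in $\cQ_m$ is then a nonzero rational multiple of a single group element, so $x$ is a unit of $\cQ_m$.
\end{proof}

\subsection{The degree maps}
The \emph{degree} of a nonzero element of $P_i$ is its highest exponent of $t_i$ minus its lowest. Elements of degree zero are units. The usual long division shows that for $u,v\in P_i$ with $v\ne0$, there is $p\in P_i$ such that $u-pv$ is zero or has smaller degree than $v$.

The degree is additive, so it extends to a homomorphism $\deg\colon\D_{K_i}^\times\to\Z$. This homomorphism vanishes on $K_i$ and is invariant under conjugation by $G$. We can therefore define a homomorphism
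\[
d_i\colon\cE_i^\times\to\Z,\qquad d_i(x)=\deg(\text{lowest coefficient of $x$ in $\cE_i$}).
\]
It is non-negative on $\cP_i\setminus\{0\}$, and an element of $\cP_i$ on which it vanishes is a unit of $\cP_i$. Since $d_i(\pm G)=0$, it induces a homomorphism $d_i\colon\Wh(\D_G)\to\Z$. The elements $z$ and $L_\phi(z)$ have the same lowest term in $\cE_0$, and hence in $\cE_i$. Thus
\begin{equation}\label{eq:dL}
d_i\circ L_\phi=d_i.
\end{equation}

\begin{lemma}[Euclid's algorithm]\label{lem:euclid}
Let $A$ be a square matrix over $\cP_i$ that is invertible over $\cE_i$. If $d_i(\det A)=0$, then $A$ is invertible over $\cP_i$.
\end{lemma}

\begin{proof}
We first show that $\cP_i$ has division with remainder. Let $a,b\in\cP_i$ with $b\ne0$, and put $x=ab\inv\in\cE_i$. Suppose that $x\notin\cP_i$. Let $cg$ be the first term of $x$ whose coefficient $c$ is not in $P_i$. Write $c=uv\inv$ with $u,v\in P_i$. Long division gives $p\in P_i$ such that $c-p=(u-pv)v\inv$ has negative degree. Let $y\in\cP_i$ be the sum of $pg$ and all terms of $x$ preceding $cg$. The lowest term of $x-y$ is $(c-p)g$, so $d_i(x-y)<0$. Thus in all cases there is $y\in\cP_i$ with
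\[
a-yb=0\qquad\text{or}\qquad d_i(a-yb)<d_i(b).
\]

As $d_i$ takes non-negative integer values on $\cP_i\setminus\{0\}$, Euclid's algorithm brings $A$ to upper triangular form by row operations over $\cP_i$. The diagonal entries $a_1,\dots,a_n$ are nonzero, and $\sum_jd_i(a_j)=d_i(\det A)=0$. Hence every $d_i(a_j)$ is zero, and every $a_j$ is a unit of $\cP_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:matrix}}
By \eqref{eq:dL}, we have $d_i(\det A)=0$ for every $i$. By Lemma \ref{lem:euclid}, the entries of $A\inv$ lie in every $\cP_i$. By Lemma \ref{lem:EL}, they lie in some $\cQ_m$. Applying \eqref{eq:intersection} for $i=m-1,\dots,0$ shows that they lie in $\cQ_0$. They also lie in $\D_G$, so they lie in $\Nov G$ by \eqref{eq:novikov}.\qed

\begin{remark}
Some hypothesis on $G$ is necessary. For $G=\langle x,t\mid txt\inv=x^2\rangle$, the element $1+x=t(1-x)t\inv(1-x)\inv$ is trivial in $\Wh(\D_G)$ but is not a unit of $\Q G$.
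\end{remark}

\section{Universal $L^2$-torsion and fibered classes}\label{sec:fibered}

In this section $M$ is admissible, $G=\pi_1(M)$ and $\phi\ne0$.

\subsection{The ``only if'' part of Theorem \ref{thm:main}}\label{sec:onlyif}
This part holds for every admissible $M$. First let $\phi\colon G\to\Z$ be induced by a fibration with connected fiber $F$. Then $M$ is simple-homotopy equivalent to the mapping torus of a cellular approximation of the monodromy. Lift all cells of $F$ to one copy of $\widehat F$ in the universal cover. Lift the cells $\sigma\times(0,1)$ so that they run from this copy to the next one in the direction of increasing $\phi$.

Filter the chain complex by the mapping tori of the skeleta of $F$. The successive quotients are two-term complexes with matrices $\pm(I+W_k)$, where $W_k$ involves only group elements $g$ with $\phi(g)=1$. So $\tors(M)=\prod_k\det(I+W_k)^{\pm1}$. Lemma \ref{lem:small}, with all $c_j=0$, gives $L_\phi\tors(M)=1$.

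Now let $\phi$ be any fibered class, and represent $\tors(M)$ by $uv\inv$ as in \eqref{eq:fraction}. The classes vanishing on $\ker\phi$ form a rational subspace of $H^1(M;\R)$ containing $\phi$. Choose a rational class $\psi$ in this subspace, close to $\phi$. Then $\psi$ is least at the same terms of $u$ and of $v$ as $\phi$ is, so $L_\phi\tors(M)=L_\psi\tors(M)$. Fiberedness is an open condition, so $\psi$ is a positive multiple of a class of the kind just treated. Hence $L_\phi\tors(M)=1$.\qed

\subsection{The ``if'' part of Theorem \ref{thm:main}}\label{sec:if}
We quote two results.

\begin{theorem}[{\cite{Ag13,Wi21,Liu13,PW14,PW18}; see \cite[Section 4.7]{AFW15}}]\label{thm:special}
Suppose a compact orientable aspherical 3-manifold is not a closed graph manifold with no NPC metric. Then its fundamental group has a subgroup of finite index that embeds in a right-angled Artin group. By \cite{Dr83}, such a subgroup is residually torsion-free nilpotent.
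\end{theorem}

\begin{theorem}[{\cite[Theorem E]{BNS87}; see \cite{Str12} for this form of the invariant}]\label{thm:BNS}
Let $\Gamma$ be the Cayley graph of $G$ for a finite generating set, and let $\Gamma_+$ be the full subgraph on the vertices $g$ with $\phi(g)\geqslant0$. Then $\phi$ is fibered if and only if $\Gamma_+$ is connected.
\end{theorem}

The next lemma is the rational form of one half of Sikorav's criterion \cite{Si87}. We include its proof.

\begin{lemma}\label{lem:sikorav}
If $H_1(M;\Nov G)=0$, then $\phi$ is fibered.
\end{lemma}

\begin{proof}
Take a finite CW-model of $M$ with one vertex, so that the 1-skeleton of its universal cover is a Cayley graph $\Gamma$. Choose an edge $e_0$ from $1$ to an element $a_0$ with $\phi(a_0)>0$. Let $\Gamma'$ be the union of $\Gamma_+$ and all translates of $e_0$. It contains every vertex of $\Gamma$, and it is obtained from $\Gamma_+$ by attaching disjoint descending rays. By Theorem \ref{thm:BNS}, it suffices to show that $\Gamma'$ is connected.

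Let $e$ be any edge of $\Gamma$. As $a_0-1$ is a unit of $\Nov G$, the chain $e-\lambda e_0$ is a cycle for some $\lambda\in\Nov G$. So $e-\lambda e_0=\partial y$ for a 2-chain $y$ over $\Nov G$. Truncate $y$ at a high level of $\phi$ to get a finite chain $y'$ such that $\partial(y-y')$ is supported in $\Gamma_+$. Then $e-\partial y'=\lambda e_0+\partial(y-y')$ is a finite rational chain in $\Gamma'$ with the same boundary as $e$. So the endpoints of $e$ lie in the same component of $\Gamma'$.
\end{proof}

\begin{proof}[Proof of the ``if'' part]
Suppose $L_\phi\tors(M)=1$. We show that $H_*(M;\Nov G)=0$. The hypothesis passes to any finite regular cover $M'$, by Lemma \ref{lem:cover}. The conclusion passes back, because $\Nov G=\Nov{G'}\otimes_{\Z G'}\Z G$ for $G'=\pi_1(M')$, so that $M$ and $M'$ have the same Novikov homology. By Theorem \ref{thm:special}, we may therefore assume that $G$ is residually torsion-free nilpotent.

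Choose a handle decomposition of $M$ with one 0-handle $o$, with one 3-handle $\sigma$ if $M$ is closed, and with no 3-handle otherwise. Let $e_0,\dots,e_n$ be the 1-handles. Since $\chi(M)=0$, the 2-handles are $f_1,\dots,f_n$, together with one more, $f_0$, in the closed case. For suitable lifts and orientations,
\[
\partial e_j=(a_j-1)\,o,\qquad\partial\sigma=\sum_k(b_k-1)f_k.
\]
The $a_j$ generate $G$. In the closed case so do the $b_k$, which are the loops dual to the 2-handles. Number the handles so that $\phi(a_0)\ne0$ and $\phi(b_0)\ne0$.

Filter $C_*(\widehat M)$ by taking first $o,e_0$, then $e_1,\dots,e_n,f_1,\dots,f_n$, and finally $f_0,\sigma$ if they are present. The successive quotients are two-term complexes with matrices $(a_0-1)$, $A$ and $(b_0-1)$, where $A$ is an $n\times n$ matrix over $\Z G$. As $M$ is acyclic over $\D_G$, the matrix $A$ is invertible over $\D_G$, and
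\[
\tors(M)=[a_0-1]\inv\cdot\det A\cdot[b_0-1]\inv,
\]
with the last factor omitted if $\partial M\ne\emptyset$.

If $\phi(g)\ne0$, then $g-1$ has leading term $-1$ or $g$ and is a unit of $\Nov G$. Hence $L_\phi(\det A)=1$, and Theorem \ref{thm:matrix} shows that $A$ is invertible over $\Nov G$. All the quotients are thus acyclic over $\Nov G$, and $H_*(M;\Nov G)=0$. By Lemma \ref{lem:sikorav}, $\phi$ is fibered.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Applications}\label{sec:apps}

\subsection{Closed graph manifolds}
The degree maps $d_i$ were defined without assuming that $K_\infty=1$. For graph manifolds they can be evaluated on the torsion directly.

\begin{proof}[Proof of Theorem \ref{thm:all}]
It remains to prove the ``if'' part for a closed graph manifold $M$, where Seifert fibered and Sol manifolds are allowed. Suppose $L_\phi\tors(M)=1$. If $M$ has Sol geometry, then $b_1(M)=1$ and $G$ is virtually polycyclic. So $\ker\phi$ is finitely generated, and $\phi$ is fibered by Stallings' theorem \cite{St62}.

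In the other cases it suffices, as in Section \ref{sec:if}, to prove that the Novikov homology of some finite regular cover vanishes. If $M$ is Seifert fibered, it is finitely covered by a circle bundle over an orientable surface of positive genus. If not, it has a finite cover whose JSJ pieces are products of a circle with orientable surfaces of positive genus \cite[Lemma 2.1]{KL98}. Both properties persist in further finite covers, so the cover may be taken regular. A circle bundle over a torus has torsion-free nilpotent fundamental group and was treated in Section \ref{sec:if}. For a base of higher genus, cut the base along an essential separating curve.

We may thus assume that $M$ is a union of pieces $S_v\times S^1$ glued along incompressible tori. Each $S_v$ is orientable, with positive genus and nonempty boundary. On each torus the two oriented fibers are equal or linearly independent. Let $h_v\in G$ be the fiber of $S_v\times S^1$.

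The chain complex of $S_v\times S^1$ is filtered by two-term complexes with matrix $\pm(h_v-1)$, one for each cell of $S_v$. The same holds for its boundary tori, which therefore have trivial torsion. The Mayer--Vietoris sequence gives
\[
\tors(M)=\prod_v[h_v-1]^{-\chi(S_v)},\qquad -\chi(S_v)>0.
\]
It also shows that $H_*(M;\Nov G)=0$ provided that $\phi(h_v)\ne0$ for all $v$. We now verify this condition.

Let $U$ be the group of upper unitriangular $3\times3$ rational matrices. It is torsion-free nilpotent, its center is $\Q$, and every central element is a commutator. Map the fundamental group of each gluing torus to the center so that both fibers go to $1\in\Q$. The fundamental group of a piece is
\[
\langle x_1,y_1,\dots,x_p,y_p,c_1,\dots,c_r\mid [x_1,y_1]\cdots[x_p,y_p]=c_1\cdots c_r\rangle\times\langle h_v\rangle,\qquad p\geqslant1,
\]
and the images of $h_v$ and of the boundary curves $c_k$ are already prescribed and central. Send $x_1,y_1$ to elements whose commutator is the image of $c_1\cdots c_r$, and send the other $x_k,y_k$ to the identity. These maps agree on the tori, so they extend to a homomorphism $G\to U$ that is nontrivial on every $h_v$. Thus no $h_v$ lies in $K_\infty$.

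If $\phi(h_w)=0$ for some $w$, then $h_w\in K_i\setminus K_{i+1}$ for some $i$. The element $h_w-1\in P_i$ has positive degree, so $d_i(h_w-1)>0$. Also $d_i(h_v-1)\geqslant0$ for every $v$, because $\Q G\subset\cP_i$. Hence $d_i(\tors(M))>0$, which contradicts \eqref{eq:dL}.
\end{proof}

\subsection{Product sutured manifolds}
The case $\phi=0$ of Theorem \ref{thm:matrix} gives the nontrivial half of \cite[Theorem 1.4]{Du25}, without a doubling construction.

\begin{corollary}
Let $(N,R_+,R_-,\gamma)$ be a connected taut sutured manifold with $R_+$ and $R_-$ nonempty. If $\tors(N,R_+)=1$, then $N$ is a product sutured manifold.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:special}, $N$ has a finite regular cover $N'$ with residually torsion-free nilpotent fundamental group. Lemma \ref{lem:cover} gives $\tors(N',R'_+)=1$. As $R'_+$ and $R'_-$ are nonempty, $N'$ is built from $R'_+\times I$ with handles of index 1 and 2 only. The relative chain complex is therefore a single square matrix with trivial determinant, and Theorem \ref{thm:matrix} gives $H_*(\widehat N,\widehat R_+;\Q)=0$.

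So $\widehat R_+$ is connected. This means that $R_+$ is connected and $\pi_1(R_+)\to\pi_1(N)$ is onto. The map is injective because $R_+$ is incompressible. A compact orientable irreducible 3-manifold whose fundamental group is carried isomorphically by a connected boundary subsurface, other than a sphere, is the product of that subsurface with an interval \cite[Theorem 10.2]{He76}.
\end{proof}

\subsection{Homomorphisms between free groups}
For a homomorphism $\varphi$ between finitely generated free groups, Duan shows that $\tors(\varphi)$ is the determinant of the Fox Jacobian $J_\varphi$, and that it is trivial when $\varphi$ is an isomorphism. He conjectures the converse \cite[Conjecture 6.4]{Du25}.

\begin{corollary}
Let $\varphi\colon F'\to F$ be a homomorphism between finitely generated free groups. If $J_\varphi$ is invertible over $\D_F$ and $\det J_\varphi=1$ in $\Wh(\D_F)$, then $\varphi$ is an isomorphism.
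\end{corollary}

\begin{proof}
Free groups are residually torsion-free nilpotent, so $J_\varphi$ is invertible over $\Q F$ by Theorem \ref{thm:matrix}. The rest is Birman's inverse function theorem \cite{Bi73}, with rational coefficients. For bases $x_j$ of $F'$ and $y_k$ of $F$, we have $\varphi(x_j)-1=\sum_k(J_\varphi)_{jk}(y_k-1)$. So each $y_k-1$ is a left $\Q F$-combination of the elements $\varphi(x_j)-1$, and it annihilates the trivial coset in $\Q[F/\varphi(F')]$. Thus $\varphi$ is onto. The ranks agree because $J_\varphi$ is square, and finitely generated free groups are Hopfian.
\end{proof}

\end{document}
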